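# Set-theoretical solutions to the Yang–Baxter relation from factorization on an arbitrary algebraic curve

Claude

*Autonomous unpublished manuscript*

## Introduction

A set-theoretical solution to the Yang–Baxter relation is a map $R:U\times U\to U\times U$ such that
$$R^{12}R^{13}R^{23}=R^{23}R^{13}R^{12}.$$
Drinfeld [1] asked for such maps, and a general theory is given in [2]. Odesskii [3] obtained birational solutions by rewriting a product of two matrix functions so that the factors exchange the zeros of their determinants. He showed that this is possible for generic monic matrix polynomials and for generic matrix $\theta$-functions. In both cases the group is $PGL_m$, the zeros are simple, and the spectral parameter lies on a curve of genus $0$ or $1$.

In this paper we determine how far this construction extends. We prove the factorization theorem for singularities of any multiplicity and position, and on the rational curve for every simple group. Our main result is the converse. *If an irreducible algebraic family of functions from a curve to a simple group allows two factors to exchange their moving singularities, then the curve has genus at most one. In genus one the group is $PGL_m$, and the family is dense in the set of all matrix $\theta$-functions with prescribed Smith forms.* We do not assume that the exchange is unique, that it is non-degenerate, or that it satisfies the Yang–Baxter relation. The functions may also have arbitrary fixed singularities. This gives a complete list of the families in positive genus. In genus zero we construct families for all groups, but we do not list them all.

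Further solutions on the rational curve were studied in [4, 5], and classifications in low dimension were obtained in [6, 7]. The direct half of our result uses the familiar description of matrix functions by modifications of bundles (compare [8]). The idea of restricting factorization to symplectic leaves appears in [5]. Lax matrices in higher genus are known [9], but they act between varying bundles.

The closest earlier results to the converse are infinitesimal. These are the Belavin–Drinfeld classification of classical $r$-matrices [10] and Abedin's bound on the genus for generalized $r$-matrices [12]. From [11, 12] we take the idea of looking for a sheaf of Lie algebras without cohomology. In our setting no $r$-matrix is given, and the poles of long products at the fixed singularities may grow without bound. Most of the work goes into constructing the sheaf at these points.

The definitions are collected in **§1**. In **§2** we construct the solutions and state the main theorem. In **§3** we study the moving singularities. In **§4** we bound the genus, and in **§5** we treat genus one.

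## §1. Basic definitions

Let $U$ be an irreducible complex variety. Following [3], we call a birational automorphism $\mu$ of $U\times U$ a *twisted transposition* if $\sigma_1=\mu\times\mathrm{id}$ and $\sigma_2=\mathrm{id}\times\mu$ satisfy
$$\sigma_1^2=\sigma_2^2=\mathrm{id},\qquad \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2.\tag{1}$$
The composition of such a $\mu$ with the flip solves the Yang–Baxter relation.

Let $X$ be a smooth connected projective curve of genus $g$, with function field $K$ and canonical bundle $\Omega$. Let $\mathfrak g$ be an absolutely simple Lie algebra over $K$ and $G$ its adjoint group. We denote by $\mathfrak g_0$, $G_0$ the complex Lie algebra and adjoint group of the same type. The main example is $G(K)=PGL_m(K)$, the group of matrix functions up to scalar factors. We write $f\cdot y$ for the adjoint action and $(y,y')$ for the Killing form.

Fix a vector bundle $\mathcal V$ with generic fibre $\mathfrak g$. Outside a finite set $D\subset X$, its stalks $\mathcal V_x$ are Lie algebras over $\mathcal O_x$ and are self-dual for the Killing form. An element $f\in G(K)$ is *regular* at $x\notin D$ if $f\cdot\mathcal V_x=\mathcal V_x$, and *singular* there otherwise. For a matrix function scaled to be holomorphic and nonzero at $x$, being singular means that $\det f(x)=0$.

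A *family* is a collection $f_u\in G(K)$, $u\in U$, whose matrix entries are rational functions on $U\times X$. Let $S(u)$ be the set of singular points of $f_u$ outside $D$. We shrink $U$ and enlarge $D$ so that $U$ is smooth, the sets $S(u)$ form a finite unramified covering of $U$, and no branch of $S(u)$ is constant. We always assume $S(u)\ne\emptyset$. Nothing is required at the points of $D$.

**Definition.** *A family admits refactorization if for generic $(u,v)\in U\times U$ there exist $u',v'\in U$ such that*
$$f_uf_v=f_{u'}f_{v'},\qquad S(u')=S(v),\qquad S(v')=S(u).\tag{2}$$
*It is irreducible if the group generated by the $f_u$ acts absolutely irreducibly on $\mathfrak g$, and the traces of its elements generate the field $K$ over $\mathbb C$.*

**Remark.** Both parts of irreducibility are needed to bound the genus. Diagonal matrix functions commute on any curve, and any family can be pulled back along a covering of curves. The first condition holds whenever the generated group is Zariski dense. The second is then a normalization, since such a group is defined over its trace field [13]. This is why we allow non-split $\mathfrak g$.

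**Proposition 1.** *If a family admits refactorization, then (2) holds on an irreducible correspondence $(u,v)\mapsto(u',v')$ which is dominant and generically finite over both copies of $U\times U$.*

**Proof.** Let $Q$ be the closure of the set of triples $(f_uf_v,S(u),S(v))$. It is an irreducible variety, because the orders of the poles are bounded. By (2), the exchange of the last two entries preserves $Q$, so it defines an automorphism of the subfield $\mathbb C(Q)\subset\mathbb C(U\times U)$. Extend it to an automorphism of the algebraic closure of $\mathbb C(U\times U)$, and let $(u',v')$ be the image of the generic point $(u,v)$. ∎

## §2. Set-theoretical solutions from factorization on rational and elliptic curves

Let $t$ be a local parameter at $x$. Locally a function $f$ lies in $G_0[[t]]\,t^{\lambda_x}G_0[[t]]$ for a unique dominant coweight $\lambda_x$. For $PGL_m$ this is the Smith form, with exponents $\lambda_{x,1}\ge\dots\ge\lambda_{x,m}=0$, and we write $|\lambda_x|$ for their sum. We call the lattices $f\cdot\mathcal V_x$ the *spectral data* of $f$. At a simple zero of the determinant they record the image of the matrix $f(x)$.

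**Rational case.** Let $X=\mathbb P^1$ and $\mathcal V=\mathfrak g_0\otimes\mathcal O$. Fix a nonzero effective divisor $\Delta$, and a closed subgroup $H$ of the group of $G_0$-valued jets on $\Delta$, such that $G_0\cap H=1$ and $G_0H$ is open. For example, take $\Delta=\infty$ and $H=1$. Another example is $\Delta=0+\infty$, with $H$ the product of a Borel subgroup and the opposite unipotent subgroup.

A *type* $\nu$ is a collection of dominant coweights $\lambda_x$, with finite support outside $\Delta$, whose sum lies in the coroot lattice. Let $M_\nu$ be the set of $f\in G(K)$ with these coweights whose jet on $\Delta$ lies in $H$.

**Elliptic case.** Let $\Gamma=\mathbb Z+\mathbb Z\tau$ and $X=\mathbb C/\frac1m\Gamma$. Let $\gamma_1,\gamma_2\in Mat_m$ satisfy $\gamma_1^m=\gamma_2^m=1$ and $\gamma_2\gamma_1=\varepsilon\gamma_1\gamma_2$, where $\varepsilon$ is a primitive $m$-th root of unity. The matrix functions with
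$$f(z+\tfrac1m)=\gamma_1^{-1}f(z)\gamma_1,\qquad f(z+\tfrac\tau m)=\gamma_2^{-1}f(z)\gamma_2$$
form the sheaf $\mathcal End\,E$, where $E$ is a stable bundle of rank $m$ and degree prime to $m$. The space $M\Theta_{n,m,c}(\Gamma)$ of [3] is $H^0(\mathcal End\,E\otimes\mathcal L)$, for a line bundle $\mathcal L$ of degree $n$ determined by $c$. Let $\mathcal V$ be the traceless part of $\mathcal End\,E$. It is the sum of the nontrivial $m$-torsion line bundles, so $H^0(\mathcal V)=H^1(\mathcal V)=0$.

Each element of $G(K)$ is represented by a nowhere zero section of $\mathcal End\,E\otimes\mathcal L$. Here $\mathcal L$ is unique, and the section is unique up to a constant. In particular, the everywhere regular elements of $G(K)$ are the $m^2$ elements $\gamma_1^i\gamma_2^j$.

A *type* $\nu$ is a finitely supported collection of coweights $\lambda_x$ together with a line bundle $\mathcal L$ such that $\mathcal L^m\cong\mathcal O(\sum|\lambda_x|x)$. Let $M_\nu\subset G(K)$ be the corresponding set of matrix $\theta$-functions. When types are added, the line bundles are multiplied.

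In both cases let $Gr_\nu$ be the variety of all spectral data with the coweights $\lambda_x$. It is a single orbit of a product of connected jet groups, and so it is irreducible.

**Proposition 2.** *For every type $\nu$, taking spectral data identifies $M_\nu$ with a dense open subset of $Gr_\nu$. If $\nu=\nu_1+\dots+\nu_n$ is a sum of types with disjoint supports, then a generic $f\in M_\nu$ has exactly one factorization $f=f_1\cdots f_n$ with $f_i\in M_{\nu_i}$.*

**Proof.** In the rational case, consider the stack of topologically trivial $G_0$-bundles with an $H$-orbit of trivializations over $\Delta$. It is smooth and connected, hence irreducible. By the conditions on $H$, the trivial bundle with its standard orbit is an open point without automorphisms. A point of $Gr_\nu$ defines a modification of this standard object. An element of $M_\nu$ with the given spectral data is an isomorphism of the standard object with that modification. So $M_\nu$ is identified with an open subset of $Gr_\nu$.

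To see that this subset is not empty, consider the stack of all pairs of objects related by a modification of type $\nu$. Both of its projections are smooth and surjective with irreducible fibres, so it is irreducible. Hence the two open conditions that the first and the second object be standard can be met simultaneously.

In the elliptic case, a point of $Gr_\nu$ is a subsheaf $F\subset E$ with $\det F\cong\det(E\otimes\mathcal L^{-1})$. A stable bundle of coprime rank and degree is determined by its rank and determinant [14]. Therefore $F$ comes from $M_\nu$ exactly when it is stable, and then it comes from a unique element. The same irreducibility argument gives stable bundles $F_1\subset E_1$ in the required relative position with $\deg E_1=\deg E$. After a twist by a line bundle we have $E_1=E$.

For the last statement, $f_1$ must have the spectral data of $f$ on the support of $\nu_1$. For generic $f$ there is exactly one such $f_1\in M_{\nu_1}$. With $f_1$ fixed, $f_1^{-1}f$ is a generic element of $M_{\nu_2+\dots+\nu_n}$, and we continue by induction. ∎

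For $PGL_m$ and simple zeros, with $\Delta=\infty$ in the rational case, this gives Propositions 1, 4 and 5 of [3]. Note that the constants $c$ of the factors are part of their types.

The types with a given list of nonzero coweights form an algebraic variety. Let $B$ be an irreducible subvariety of it of positive dimension, and put $U_B=\bigcup_{\nu\in B}M_\nu$. The support of a generic $\nu\in B$ consists of fixed points, which do not depend on $\nu$, and moving points.

Let $f_1\in M_{\nu_1}$ and $f_2\in M_{\nu_2}$ be generic in $U_B$. Take the spectral data of $f_1$ at the fixed points, and those of $f_1f_2$ at the moving points of $\nu_2$. Together they form a generic point of $Gr_{\nu_2}$, and so they define an element $f_1'\in M_{\nu_2}$. Comparing coweights point by point, we see that $f_2'=(f_1')^{-1}f_1f_2$ lies in $M_{\nu_1}$. Put $\mu_B(f_1,f_2)=(f_1',f_2')$.

**Proposition 3.** *The map $\mu_B$ is a twisted transposition.*

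**Proof.** Each $\sigma_i$ permutes the types. It preserves the total product, and also the spectral data of all partial products $f_1\cdots f_j$ at the fixed points. By Proposition 2, these invariants and the order of the types determine $f_1$, then $f_2$, and so on. This proves (1). ∎

If $B$ has fixed points, then $f_1'$ keeps part of the data of $f_1$, so these solutions are degenerate. We can now state the converse.

**Theorem.** *Let $f_u$, $u\in U$, be an irreducible family which admits refactorization.*

1. *The genus of $X$ is $0$ or $1$.*
2. *If $g=1$, then $(X,\mathfrak g)$ can be identified with the elliptic case above, for some $m$ and $\varepsilon$, so that $u\mapsto f_u$ is a dominant rational map from $U$ to some $U_B$.*
3. *If $g=1$ and a birational automorphism $(u,v)\mapsto(u',v')$ satisfies (2), then*
$$(f_{u'}\gamma^{-1},\ \gamma f_{v'})=\mu_B(f_u,f_v)$$
*for a constant $\gamma=\gamma_1^i\gamma_2^j$.*

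In §§3–5 the family satisfies the hypotheses of the Theorem. Note that the family $f_u^{-1}$ satisfies them too.

## §3. Spectral data at the moving points

Put $s(u)=\big(S(u),(f_u\cdot\mathcal V_x)_{x\in S(u)}\big)$. The lattices lie between $\mathfrak m_x^{l}\mathcal V_x$ and $\mathfrak m_x^{-l}\mathcal V_x$ for a fixed $l$, so $s$ is a morphism to a relative Quot scheme. Let $\Sigma$ be the closure of its image, and let $\Sigma_S$ be the fibre over a set $S$. The connected group $J_S=\prod_{x\in S}G(\mathcal O_x/\mathfrak m_x^{2l})$ acts on such collections of lattices over $S$. The next statement is an elementary form of strong approximation (compare [16]).

**Proposition 4.** *If $S$ avoids a certain finite subset of $X$, then $\Sigma_S$ is invariant under $J_S$.*

**Proof.** By (2) we have $f_u\cdot s(v)=s(u')$ for generic $(u,v)$, where $f_u$ acts through its jet on $S(v)$. By continuity, the jet of $f_u$ maps $\Sigma_S$ into itself whenever $S(u)\cap S=\emptyset$. Let $\mathfrak s\subset\bigoplus_{x\in S}\mathcal V_x/\mathfrak m_x^{2l}\mathcal V_x$ be the Lie algebra of the stabilizer of $\Sigma_S$. For such $u$ it is invariant under $f_u^{\pm1}$, and it contains the jet of $f_u^{-1}\delta f_u$ for every tangent vector $\delta\in T_uU$. Fix one nonzero element $y$ of this form.

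Let $A\subset\mathrm{End}_K\,\mathfrak g$ be the $\mathbb C$-algebra generated by all $f_u^{\pm1}$. By Burnside's theorem $KA=\mathrm{End}_K\,\mathfrak g$. So $A$ is a prime ring with a polynomial identity, and its centre $Z$ lies in $K$. By Posner's theorem [17], $K_0A$ is central simple over the fraction field $K_0$ of $Z$. It follows that $K_0A\otimes_{K_0}K=\mathrm{End}_K\,\mathfrak g$. Hence the traces of elements of $A$ lie in $K_0$, and so $K_0=K$.

Thus $A$ contains nonzero scalar multiples of all matrix units. It also contains finitely many scalar functions which embed an open subset of $X$ in an affine space. All these elements are expressed through finitely many $f_{u_i}^{\pm1}$. If $S$ avoids a suitable finite set, the jets of these $f_{u_i}^{\pm1}$ therefore generate $\prod_{x\in S}\mathrm{End}_{\mathcal O_x}(\mathcal V_x/\mathfrak m_x^{2l}\mathcal V_x)$. We may also assume that the jet of $y$ lies in $\mathfrak s$ and that $y$ has no zero on $S$. Then $\mathfrak s=\mathrm{Lie}\,J_S$. ∎

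**Proposition 5.** *Let $u_1,\dots,u_N$ be generic, and put $F=f_{u_1}\cdots f_{u_N}$.*

*(a) Every element of*
$$\bigoplus_{j=1}^N\ \bigoplus_{x\in S(u_j)}(\mathcal V_x+F\cdot\mathcal V_x)/F\cdot\mathcal V_x$$
*is the class of $\delta F\,F^{-1}$ for some tangent vector $\delta$ to $U^N$.*

*(b) Let $\Phi$ be a $k$-dimensional complex space of $\mathfrak g$-valued rational $1$-forms, fixed in advance, and let $I\subset\{1,\dots,N\}$ have $k$ elements. Then for every nonzero $\phi\in\Phi$ the form $F\cdot\phi$ has a pole on $\bigcup_{i\in I}S(u_i)$.*

**Proof.** (a) Let $N=1$. At a generic $u$ the differential of $s:U\to\Sigma$ is surjective. By Proposition 4 its image contains the tangent space to the orbit of $s(u)$, which is the displayed sum. The variation of the lattice $f_u\cdot\mathcal V_x$ is the class of $\delta f_u\,f_u^{-1}$, and this proves the claim.

In general, put $F_i=f_{u_1}\cdots f_{u_i}$. Then
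$$\delta F\,F^{-1}=\sum_iF_{i-1}\cdot(\delta f_{u_i}f_{u_i}^{-1}).$$
At $x\in S(u_j)$, the terms with $i>j$ lie in $F\cdot\mathcal V_x$, and those with $i<j$ lie in $\mathcal V_x$. So the variations of $u_1,u_2,\dots$ can be chosen successively.

(b) Let $N=k=1$, and write $\phi=y\omega$ with $y\in\mathfrak g$ and a scalar form $\omega$. If the claim fails, then $y\in f_u^{-1}\cdot\mathcal V_x$ for generic $u$ and all $x\in S(u)$. This is a closed condition on the spectral data of the family $f_u^{-1}$. By Proposition 4 it holds on whole orbits. Hence all conjugates of the value $y(x)$ lie in the image of $\mathcal V_x\cap f_u^{-1}\cdot\mathcal V_x$ in the fibre of $\mathcal V$. This image is a proper subspace, because $f_u$ is singular at $x$ and has determinant $1$ on $\mathfrak g$. Since $\mathfrak g_0$ is simple, $y(x)=0$. The point $x$ moves, so $y=0$.

In general, choose $u_N,u_{N-1},\dots$ in turn. The form $F\cdot\phi$ is regular on $S(u_i)$ exactly when $f_{u_i}\cdot(f_{u_{i+1}}\cdots f_{u_N}\cdot\phi)$ is regular there. By the case just treated, each $i\in I$ lowers the dimension of the space of remaining forms, until that space is zero. ∎

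## §4. The genus of the curve

Let $N$ be large, and let $L$ be an algebraic closure of $\mathbb C(U^{2N})$. In this section we extend scalars from $\mathbb C$ to $L$. A *generic tuple* is an $L$-point $\mathbf u=(u_1,\dots,u_{2N})$ of $U^{2N}$ which is generic over $\mathbb C$. Any two generic tuples differ by an automorphism of $L$. Proposition 5 applies to them, since its conditions are constructible.

For a generic tuple put
$$a=f_{u_1}\cdots f_{u_N},\qquad b=f_{u_{N+1}}\cdots f_{u_{2N}},\qquad w=ab.$$
Applying the correspondence of Proposition 1 to two neighbouring entries gives another generic tuple with the same $w$. We fix $w$ and consider only tuples with this product.

The space $T$ of derivations of $L$ over $\mathbb C$ is a direct sum $T_a\oplus T_b$. Here $T_a$ kills the coordinates of $u_{N+1},\dots,u_{2N}$, and $T_b$ kills those of $u_1,\dots,u_N$. We extend derivations to $L(X)$ so that they kill $K$. They then preserve all local rings.

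Fix $P\in D$. Choose a finite extension $\mathbb C((t))$ of the completion of $K$ at $P$ over which $\mathfrak g$ splits, and identify $\mathfrak g$ with $\mathfrak g_0$ over this field. Put $O=L[[t]]$. Fix a decomposition $\mathfrak g_0=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$, and denote the three projections by the subscripts $-,0,+$. Let $\rho\in\mathfrak h$ take the value $1$ on all simple roots.

Let $W$ be an irreducible representation of $G_0$ with regular highest weight. Let $\xi$ be its highest vector and $\xi^*$ the corresponding coordinate in a weight basis. The $G_0$-translates of $\xi$ and $\xi^*$ span $W$ and $W^*$. So we can choose constants $c_1,c_2\in G_0$ such that $\xi^*c_1wc_2\xi$ has the same order of pole at $t=0$ as the operator $w$ on $W$. In particular this coefficient is nonzero, so there is a Gauss decomposition $c_1wc_2=q_-q_+$. Here $q_-$ is lower unipotent and $q_+$ lies in the upper Borel subgroup. Put
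$$p=q_-^{-1}c_1a=q_+c_2^{-1}b^{-1},\qquad R=p\cdot(\mathfrak g_0\otimes O).$$
For $\delta\in T$ put
$$\theta(\delta)=q_-^{-1}\delta q_-+\delta q_+\,q_+^{-1}=p\cdot(a^{-1}\delta a+\delta b\,b^{-1}).\tag{3}$$
The first expression shows that $\theta$ depends only on $w$, and that $\theta_-(\delta)=q_-^{-1}\delta q_-$.

**Proposition 6.** *There is an integer $e\ge0$, with $e=o(N)$ as $N\to\infty$, such that the following hold for all $P\in D$ and all our tuples.*

*(a) $R_+$, $R_-$, $[\rho,R_+]$ and $\mathfrak h$ are contained in $t^{-e}R$.*

*(b) $\theta_+(T_a)\subset R_+$, $\ \theta_-(T_b)\subset R_-$, and $\theta_0(T)\subset\mathfrak h\otimes O$.*

*(c) $[\theta_+(T_a),\theta_-(T_b)]_0\subset\mathfrak h\otimes O$.*

**Proof.** (a) Let $\ell(N)$ be the order of the pole at $t=0$ of a generic product of $N$ factors acting on $W$. This sequence is nonnegative and subadditive. So $\ell(N)/N$ converges, and $2\ell(N)-\ell(2N)=o(N)$. The projector
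$$p^{-1}\xi\otimes\xi^*p=\frac{bc_2\xi\otimes\xi^*c_1a}{\xi^*c_1wc_2\xi}$$
has a pole of order at most $2\ell(N)-\ell(2N)$.

The $G_0$-orbit of $\xi\otimes\xi^*$ is closed in $\mathrm{End}\,W$, since it is the complement of a hyperplane section in the product of two flag varieties. Its stabilizer is the maximal torus. Hence every regular function of $p\in G_0$ that is invariant under left multiplication by the torus is a polynomial in the entries of this projector. This applies to the vectors $p^{-1}\cdot z$ for $z\in\mathfrak h$. It also applies to the conjugates by $p^{-1}$ of the operators $y\mapsto y_\pm$ and $y\mapsto[\rho,y_+]$. So all of these have poles of order $o(N)$, which is (a).

(b) By the Iwasawa decomposition, $bc_2=r\beta$ with $r\in G_0(O)$ and $\beta$ in the upper Borel subgroup. For $\delta\in T_b$ we get
$$\theta(\delta)=p\cdot(\delta r\,r^{-1})+q_+\cdot(\beta^{-1}\delta\beta),$$
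and so $\theta_-(\delta)\in R_-$. The argument for $T_a$ is symmetric. Finally, $\theta_0(\delta)$ is the logarithmic derivative of the torus part of $q_+$, and $\delta\psi/\psi\in O$ for every nonzero $\psi\in L((t))$.

(c) The spaces $T_a$ and $T_b$ are spanned by vector fields $\delta$ and $\delta'$ on the first and second copy of $U^N$. For these we have
$$\theta(\delta)=q_-^{-1}c_1\cdot(\delta a\,a^{-1}),\qquad\theta(\delta')=q_+c_2^{-1}\cdot(b^{-1}\delta'b).$$
Since $\delta'$ kills $\delta a\,a^{-1}$ and $\delta$ kills $b^{-1}\delta'b$, differentiation gives
$$\delta'\theta(\delta)=[\theta(\delta),\theta_-(\delta')],\qquad \delta\,\theta(\delta')=[\theta_0(\delta)+\theta_+(\delta),\theta(\delta')].\tag{4}$$
The $\mathfrak h$-component of the first identity is $[\theta_+(\delta),\theta_-(\delta')]_0=\delta'\theta_0(\delta)$. This lies in $\mathfrak h\otimes O$ by (b). ∎

We now define the lattices
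$$\Lambda_+=O\,\theta_+(T_a)+t^{2e+1}R_+,\qquad\Lambda_-=O\,\theta_-(T_b)+t^{2e+1}R_-,$$
$$\Lambda=\Lambda_-\oplus(\mathfrak h\otimes O)\oplus\Lambda_+.$$
Put $\langle y_+,y_-\rangle=([\rho,y_+],y_-)=(\rho,[y_+,y_-])$. By part (a) we have $\langle R_+,R_-\rangle\subset t^{-2e}O$ and $(\mathfrak h,R)\subset t^{-e}O$. Together with (b) and (c), this gives
$$\langle\Lambda_+,\Lambda_-\rangle\subset O,\qquad t^{2e+1}R\subset\Lambda.\tag{5}$$
Let $\mathcal E$ be the vector bundle on $X_L$ which equals $\mathcal V$ outside $D$, and whose stalk at each $P\in D$ is
$$\mathcal E_P=\{y\in\mathfrak g\otimes_KL(X):\ p\cdot y\in\Lambda\}.$$

**Proposition 7.** *We have $\deg\mathcal E\le0$. If $\deg\mathcal E=0$, then for each $P\in D$ the pairing $\langle\ ,\ \rangle$ between $\Lambda_+$ and $\Lambda_-$ is perfect, and $p\cdot\mathcal E_P$ spans $\Lambda$ over $O$.*

**Proof.** The discriminant of the Killing form is a nonzero rational section of $(\det\mathcal E)^{-2}$, with no zeros or poles outside $D$. The determinant of $\mathrm{ad}\,\rho$ on $\mathfrak n_+$ is a nonzero constant. Hence, up to a unit, the discriminant of $\Lambda$ is the square of the determinant of the pairing between $\Lambda_+$ and $\Lambda_-$. By (5) it lies in $O$. The discriminant of $\mathcal E_P$ is obtained by multiplying it by the square of the determinant of the inclusion $O(p\cdot\mathcal E_P)\subset\Lambda$.

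So our section is regular, and $\deg\mathcal E\le0$. If the degree is zero, the section has no zeros, and both determinants are units. ∎

**Proposition 8.** *For large $N$ we have $H^1(\mathcal E)=0$.*

**Proof.** We identify $\mathfrak g^*$ with $\mathfrak g$. By Serre duality we must show that $H^0(\mathcal E^*\otimes\Omega)=0$. The bundles attached to different tuples are conjugate under automorphisms of $L$, so it suffices to do this for one tuple. By (5), for every tuple the space $H^0(\mathcal E^*\otimes\Omega)$ lies in $\Phi\otimes L$, where
$$\Phi=H^0\big(X,\mathcal V^*\otimes\Omega((2e+C_0)D)\big)$$
and $C_0$ does not depend on $N$. Put $k=\dim\Phi$. Then $k=o(N)$.

*Choice of the tuple.* Start from a tuple $\mathbf u$. Let $C$ bound the orders of the poles at $t=0$ of $(f_u^{-1}f_{u'})^{\pm1}$ acting on $\mathfrak g_0$, for all $P\in D$ and for the generic point of the correspondence of Proposition 1. Put
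$$T'=\{\delta\in T_b:\ \theta_-(\delta)\in t^{2e+1+Ck}R_-\ \text{ for all }P\in D\}.$$
By Proposition 6(b), this subspace has codimension $d=o(N)$ in $T_b$. For $N<j\le2N$ put
$$Y_j=\bigoplus_{x\in S(u_j)}(\mathcal V_x+b\cdot\mathcal V_x)/b\cdot\mathcal V_x.$$
By Proposition 5(a), the elements of $\bigoplus_jY_j$ which are classes of $\delta b\,b^{-1}$ with $\delta\in T'$ form a subspace $Y'$ of codimension at most $d$. Adding at most $d$ of the summands $Y_j$ to $Y'$ gives the whole sum. For large $N$ we have $N\ge d+k$. So there is a set $J$ of $k$ indices such that $Y'$ projects onto $\bigoplus_{j\in J}Y_j$. Put $S_J=\bigcup_{j\in J}S(u_j)$.

By refactorizations of neighbouring entries, move the sets $S(u_j)$, $j\in J$, into the first half of the tuple, in exchange for $k$ sets from the first half. This can be done with exactly $k$ refactorizations at the places $N,N+1$, and the other refactorizations do not change $a$. We mark the objects attached to the new tuple with a tilde. Put
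$$h=a^{-1}\tilde a=b\tilde b^{-1}.$$
This is a product of $k$ elements of the form $f_u^{-1}f_{u'}$. Since $\tilde p=ph$, we get $t^{Ck}R\subset\tilde R$.

For $\delta\in T'$ we now examine the poles of
$$y=\tilde a^{-1}\delta\tilde a=h^{-1}\delta h=h^{-1}\cdot(\delta b\,b^{-1})-\delta\tilde b\,\tilde b^{-1}.\tag{6}$$

*Fixed points.* Write $\delta=\delta_1+\delta_2$ with $\delta_1\in T_{\tilde a}$ and $\delta_2\in T_{\tilde b}$. By (3), $\tilde p\cdot y=\theta(\delta_1)$. Its components $\theta_+(\delta_1)$ and $\theta_0(\delta_1)$ lie in $\tilde\Lambda$. The remaining component is $\theta_-(\delta)-\theta_-(\delta_2)$. The first term lies in $t^{2e+1}\tilde R_-$ by the choice of $T'$, and the second lies in $\tilde\Lambda_-$ by definition. Hence $y\in\tilde{\mathcal E}_P$ for every $P\in D$.

*Moving points.* Outside $D\cup S_J$ at least one of $\tilde a$ and $h$ is regular, so $y$ is regular. At $x\in S_J$ both $a$ and $\tilde b$ are regular. So $h^{-1}$ carries $b\cdot\mathcal V_x$ to $\mathcal V_x$, and carries $\mathcal V_x$ to $\tilde a^{-1}\cdot\mathcal V_x$. By (6) and the choice of $J$, the polar part of $y$ can be any element of
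$$\bigoplus_{x\in S_J}(\tilde a^{-1}\cdot\mathcal V_x+\mathcal V_x)/\mathcal V_x.$$

Let $\phi\in H^0(\tilde{\mathcal E}^*\otimes\Omega)$. The residue theorem for the forms $(\phi,y)$ gives $\mathrm{Res}_x(\phi,\tilde a^{-1}\cdot\mathcal V_x)=0$ for each $x\in S_J$. Since $\mathcal V_x$ is self-dual, $\tilde a\cdot\phi$ is regular on $S_J$. But $S_J$ is the union of the singular sets of $k$ factors of the generic product $\tilde a$. By Proposition 5(b), $\phi=0$. ∎

The Riemann–Roch theorem now gives
$$0\le\dim H^0(\mathcal E)=\deg\mathcal E+(1-g)\dim\mathfrak g_0.$$
By Proposition 7, $g\le1$. This proves part 1 of the Theorem. If $g=1$, we also get $\deg\mathcal E=0$ and $H^0(\mathcal E)=0$.

## §5. Genus one and matrix $\theta$-functions

Assume now that $g=1$, and keep the notation of §4.

**Proposition 9.** *The bundle $\mathcal E$ is defined over $\mathbb C$, and it is a bundle of simple Lie algebras. For any correspondence as in Proposition 1, at its generic point we have*
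$$f_{u'}\cdot\mathcal E_P=f_u\cdot\mathcal E_P\qquad(P\in D).\tag{7}$$

**Proof.** By Proposition 7, the lattices $\Lambda_+$ and $\Lambda_-$ are dual to each other. The submodules $t^{2e+1}R_\pm$ pair with $\Lambda_\mp$ into $tO$, so they lie in $t\Lambda_\pm$. By Nakayama's lemma, $\Lambda_+$ is spanned by $\theta_+(T_a)$ and $\Lambda_-$ by $\theta_-(T_b)$.

Proposition 6(c) now gives $([z,\Lambda_+],\Lambda_-)\subset O$ for all $z\in\mathfrak h$. By duality, $\Lambda_+$ is invariant under the operators $(\mathrm{ad}\,\rho)^{-1}\mathrm{ad}\,z$. Their eigenvalues $\alpha(z)/\alpha(\rho)$ separate the positive roots. Hence there are integers $k_\alpha$ such that
$$\Lambda_\pm=\bigoplus_{\alpha>0}t^{\pm k_\alpha}O\,e_{\pm\alpha},$$
where the $e_{\pm\alpha}\in\mathfrak g_0$ are root vectors. In particular, $\Lambda$ is invariant under $\mathfrak h\otimes O$ and under all derivations and automorphisms of $L$ over $\mathbb C$.

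Take the $\mathfrak n_+$-component of the first identity (4) and the $\mathfrak n_-$-component of the second:
$$[\theta_+(\delta),\theta_-(\delta')]_+=\delta'\theta_+(\delta),$$
$$[\theta_+(\delta),\theta_-(\delta')]_-=\delta\,\theta_-(\delta')-[\theta_0(\delta),\theta_-(\delta')].$$
Thus $[\Lambda_+,\Lambda_-]\subset\Lambda$. Suppose that $\alpha$, $\beta$ and $\alpha+\beta$ are positive roots. The brackets $[e_{\alpha+\beta},e_{-\alpha}]$ and $[e_\alpha,e_{-\alpha-\beta}]$ give $k_{\alpha+\beta}-k_\alpha\ge k_\beta$ and $k_\alpha-k_{\alpha+\beta}\ge-k_\beta$. So $k_{\alpha+\beta}=k_\alpha+k_\beta$, and $\Lambda$ is a Lie algebra. Therefore $\mathcal E$ is a bundle of Lie algebras. The discriminant of its Killing form has no zeros, so all fibres are semisimple. By rigidity they are isomorphic to $\mathfrak g_0$.

For $\delta\in T_a$ we have $\delta p\,p^{-1}=\theta_0(\delta)+\theta_+(\delta)$. For $\delta\in T_b$ we have $\delta p\,p^{-1}=-\theta_-(\delta)$. Both lie in $\Lambda$. It follows that $p^{-1}\cdot\Lambda$, and hence $\mathcal E_P$, is invariant under all derivations of $L$. For large $n$, the lattice $\mathcal E_P$ is determined by a subspace of $(\mathfrak m_P^{-n}\mathcal V_P/\mathfrak m_P^n\mathcal V_P)\otimes L$. A subspace invariant under all derivations has constant reduced echelon form. So $\mathcal E$ is defined over $\mathbb C$.

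Finally, apply the given correspondence at the places $N,N+1$, and put $h=f_u^{-1}f_{u'}$ for this refactorization. An automorphism of $L$ carrying the old tuple to the new one sends $p$ to $ph$, and it preserves $\mathcal E_P$ and $\Lambda$. So both $p\cdot\mathcal E_P$ and $ph\cdot\mathcal E_P$ span $\Lambda$. Hence $h\cdot\mathcal E_P=\mathcal E_P$, which is (7). ∎

We now return to the ground field $\mathbb C$.

**Proposition 10.** *For some $m$ and $\varepsilon$, the bundle of Lie algebras $\mathcal E$ is isomorphic to the bundle $\mathcal V$ of the elliptic case of §2.*

**Proof.** The obstruction to a holomorphic connection on the principal $\mathrm{Aut}\,\mathfrak g_0$-bundle of $\mathcal E$ lies in $H^1(\mathcal E\otimes\Omega)$ [15], and this group is zero. A holomorphic connection on a curve is flat. Its monodromy is a pair of commuting automorphisms of $\mathfrak g_0$. They have no common nonzero fixed vector, because $H^0(\mathcal E)=0$. They have finite order, because they fix the Lie algebra of the algebraic group which they generate. By a theorem of Belavin and Drinfeld [10, §5], for any such pair there is an isomorphism $\mathfrak g_0\cong sl_m$ under which the two automorphisms become conjugation by $\gamma_1$ and $\gamma_2$, for some primitive $\varepsilon$. ∎

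**Proof of parts 2 and 3 of the Theorem.** We replace $\mathcal V$ by $\mathcal E$, which changes nothing outside $D$. The $f_u$ are now matrix $\theta$-functions. Let $B$ be the closure of the set of their types, for generic $u$. Put $\pi(u)=(f_u\cdot\mathcal V_P)_{P\in D}$, and let $\Pi$ be the closure of the image of $\pi$. We will show that the spectral data at $D$ are as free as those at the moving points. We use a locally biholomorphic branch of the correspondence of Proposition 1 near a generic point.

By (2) and (7),
$$(s(u'),\pi(u'))=(f_u\cdot s(v),\pi(u)).$$
Since $f_u$ acts birationally on $\Sigma$, the map $(s,\pi):U\to\Sigma\times\Pi$ is dominant.

Put $h=f_u^{-1}f_{u'}=f_vf_{v'}^{-1}$. It has the spectral data of $f_u^{-1}$ on $S(u)$ and those of $f_v$ on $S(v)$. By (7) it is regular everywhere else. So $u$ and $s(v)$ determine $h$ up to finitely many choices. Fix $u$ and $s(v)$, and vary $v$. Then $h$ stays constant, while $\pi(v)$ runs over a Zariski dense subset of $\Pi$. Since $h^{-1}\cdot\pi(v)=\pi(v')$, the jet of $h$ on $nD$ preserves $\Pi$, where $n$ is large and fixed.

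The Lie algebra of the stabilizer of $\Pi$ therefore contains the jets of the elements
$$y=h^{-1}\delta h=f_{u'}^{-1}\delta f_{u'},\qquad\delta\in T_vU.$$
These are regular outside $S(u')$. By Proposition 5(a) and the computation (6) with $N=1$, their polar parts include all of $\bigoplus_{x\in S(u')}(f_{u'}^{-1}\cdot\mathcal V_x+\mathcal V_x)/\mathcal V_x$.

Consider a linear functional on the jets of sections of $\mathcal V$ on $nD$ which vanishes on this Lie algebra. Since $H^1(\mathcal V\otimes\Omega)=0$, it has the form $y\mapsto\sum_{P\in D}\mathrm{Res}_P(\phi,y)$ with $\phi\in H^0(\mathcal V\otimes\Omega(nD))$. By the residue theorem, $f_{u'}\cdot\phi$ is regular on $S(u')$ for a Zariski dense set of $u'$. So $\phi=0$ by Proposition 5(b). Hence $\Pi$ is invariant under the whole jet group.

Together with Proposition 4, this shows that the spectral data of the $f_u$ are dense among all spectral data of types in $B$. The variety $U_B$ is irreducible, and spectral data determine an element of it up to finitely many choices. So $U\to U_B$ is dominant, which is part 2.

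For part 3, let $(f_1',f_2')=\mu_B(f_u,f_v)$. By (2) and (7), $f_{u'}$ and $f_1'$ have the same spectral data. So $\gamma=(f_1')^{-1}f_{u'}$ is one of the elements $\gamma_1^i\gamma_2^j$. It is constant because $U\times U$ is irreducible. The equality of the products gives $f_2'=\gamma f_{v'}$. ∎

**Corollary.** *Let $G_0$ be a complex simple adjoint group. A twisted transposition satisfying (2) for an irreducible family of $G_0$-valued functions on $X$ exists if and only if $X$ is rational, or $X$ is elliptic and $G_0=PGL_m$.*

**Proof.** In view of the Theorem and Proposition 3, it remains to check that the families $U_B$ are irreducible. We do this in the elliptic case, where we put $\mathcal F=\mathcal V$, and in the rational case with $\Delta=\infty$, where we put $\mathcal F=\mathcal V(-\infty)$. In both cases $\mathcal F$ has no cohomology.

By a comparison of dimensions, $\delta\mapsto f^{-1}\delta f$ identifies $T_fM_\nu$ with $H^0(\mathcal F+f^{-1}\cdot\mathcal F)$. Proposition 5(b) holds for $U_B$, since its proof uses only that the spectral data of $f^{-1}$ are dense in whole orbits. Now take two distinct points $x_1,x_2$ outside the fixed points and $\Delta$. Repeat the residue argument above with $\phi\in H^0(\mathcal F^*\otimes\Omega(x_1+x_2))$. It shows that the pairs $(f(x_1),f(x_2))$ generate a Zariski dense subgroup of $G_0\times G_0$. So the action on $\mathfrak g$ is absolutely irreducible, and the traces separate $x_1$ from $x_2$. Hence they generate $K$. ∎
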